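# Length functions of Hitchin representations from a fundamental polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreyer proved that the logarithms of the eigenvalues of a Hitchin representation extend to continuous linear functions on Hölder geodesic currents. We give a short proof by writing the extension as a finite sum over the sides of a fundamental polygon. The formula is verified by telescoping. The only property of the representation that we use is the singular value inequality that defines Anosov representations.

## 1. Introduction

### The theorem

Let $S=\Gamma\backslash\mathbb H$ be a closed oriented surface of genus at least 2, with an auxiliary hyperbolic metric. Let $\mathcal G$ be the space of oriented geodesics of $\mathbb H$, and write $L^+\in\partial\mathbb H$ for the forward endpoint of $L\in\mathcal G$. A *test function* is a compactly supported Hölder function on $\mathcal G$.

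A *Hölder geodesic current* is a $\Gamma$-invariant linear functional on test functions that is continuous in the Hölder norm for each fixed exponent and compact support [Bo2, BS]. The space $\mathcal C^{\mathrm H}(S)$ of these currents has the weakest topology making every evaluation $\alpha\mapsto\alpha(\varphi)$ continuous. The invariant positive Radon measures form the cone $\mathcal C(S)$ of *measure currents*.

Dreyer describes the same space using transversals to the geodesic foliation of $T^1S$. Small transversals are charts of $\mathcal G$, and holonomy invariance is $\Gamma$-invariance.

An element $\gamma\ne1$ of $\Gamma$, with oriented axis $L$ and attracting point $\gamma^+=L^+$, defines the current of the corresponding closed oriented curve:
$$
\delta_\gamma(\varphi)=\sum_{g\in\langle\gamma\rangle\backslash\Gamma}\varphi(g^{-1}L).
$$
In particular $\delta_{\gamma^m}=m\delta_\gamma$ for $m\geq1$. A *weighted multicurve* is a finite sum $\sum c_j\delta_{\gamma_j}$ with $c_j\ge0$.

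Let $\rho:\Gamma\to\mathrm{PSL}_n(\mathbb R)$ be a Hitchin representation. Write $|\lambda_1(g)|\ge\dots\ge|\lambda_n(g)|$ for the moduli of the eigenvalues of $\rho(g)$, and $\sigma_1(g)\ge\dots\ge\sigma_n(g)$ for its singular values.

**Theorem** (Dreyer [D, Theorem 2]). *For each $i=1,\dots,n$ there is a continuous linear function $\ell_i:\mathcal C^{\mathrm H}(S)\to\mathbb R$ such that*
$$
\ell_i(\delta_\gamma)=\log|\lambda_i(\gamma)|\qquad\text{for all }\gamma\ne1.
$$
*The extension is unique on $\mathcal C(S)$: no other continuous function on $\mathcal C(S)$ has the same values on weighted multicurves.*

### Earlier proofs

Dreyer starts from Labourie's splitting of the flat bundle over $T^1S$ into line bundles, together with the Hölder regularity of that splitting [La]. He chooses a bundle metric and differentiates it along the flow to obtain leafwise 1-forms. He then integrates these against a current using flow boxes and a partition of unity.

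The other standard route is Sambarino's [Sa]; see also [BCLS] and the survey [Ca]. Labourie's Hölder limit curve gives a cocycle on $\partial\mathbb H$, and Ledrappier's theorem [Le] converts it into a Hölder function on $T^1S$ with the right periods. That function must then be integrated against the current as in Dreyer's proof.

The extension theorems of Martone–Zhang [MZ], Martínez-Granado–Thurston [MT] and Cantrell–Reyes–Sert [CRS, Theorem 3.16] cover many other length functions. They concern measure currents and do not give the extension to $\mathcal C^{\mathrm H}(S)$.

### What is new

We prove that $\ell_i$ is evaluation on one explicit test function, given by the finite sum (1) below. To my knowledge, this formula and the resulting proof are new. The proof has two steps.

* **Lemma 1** passes directly from a boundary cocycle to a test function. It replaces both the construction of a form or potential on $T^1S$ and the integration over flow boxes. It needs no bundle metric, no differentiation along a flow, and no appeal to Ledrappier's theorem.
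* **Lemma 2** obtains the cocycle from an identity for rank-one matrices. The Hölder regularity that the earlier proofs quote is thus proved here, without constructing limit maps or eigenbundles.

The conclusion of Lemma 2 is known; see [Sa] and [CT, §7]. Its proof uses the rank-one approximation idea of [GGKW, BPS] to get a four-point estimate of the kind studied in [NS]. Lemma 1 combines classical cutting sequences [Se] with an averaging that removes their discontinuities. A related averaging of return maps appears in [MT], and symbolic coding was applied to Hitchin lengths in [PS].

### The two quoted results

Fix $o\in\mathbb H$ and put $|g|=d(o,go)$. The proof of the Theorem quotes two results. Dreyer's proof also rests on both.

**(A) Hitchin representations are Anosov** (Labourie [La]). *There are $C>0$ and $0<a\le1$ such that*
$$
\sigma_{k+1}(g)/\sigma_k(g)\le Ce^{-a|g|}\qquad(g\in\Gamma,\ 1\le k<n).
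$$

This is the singular value form of the Anosov property [GGKW, BPS], and it follows directly from Labourie's formulation. In a continuous metric making his line bundles orthogonal, their exponentially separated expansion factors are the singular values of parallel transport. Transport along $[o,go]$ is $\rho(g)^{-1}$, up to uniformly bounded changes of norm.

**(B) Density** (Sigmund [Si], Bonahon [Bo1]). *Weighted multicurves are dense in $\mathcal C(S)$.*

Statement (B) is used only for uniqueness.

## 2. The polygon formula

A *Hölder cocycle* is a function $b:\Gamma\times\partial\mathbb H\to\mathbb R$ such that each $b(g,\cdot)$ is Hölder and
$$
b(gg',y)=b(g,y)+b(g',g^{-1}y).
$$

Let $P$ be the Dirichlet polygon of $\Gamma$ centred at $o$. Its translates tile $\mathbb H$ edge to edge. Choose sides $e_1,\dots,e_N$ of $P$, one from each pair of identified sides. Orient $e_j$ so that $P$ is on its left, and let $s_jP$ be the tile on its right. Every edge of the tiling is uniquely of the form $e=ge_j$. It inherits an orientation, and we write $e^-$ and $e^+$ for its initial and final vertices.

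For $L\in\mathcal G$, let $d_L(p)$ be the signed distance from $p$ to $L$, positive on the left of $L$. Put
$$
\theta_L(p)=\min\{1,\max\{0,d_L(p)\}\}=\int_0^1\mathbf 1_{\{d_L(p)>r\}}\,dr .
$$

**Lemma 1.** *For every Hölder cocycle $b$, the function*
$$
\Phi_b(L)=\sum_{j=1}^N\bigl(\theta_L(e_j^+)-\theta_L(e_j^-)\bigr)\,b(s_j,L^+)\tag{1}
$$
*is a test function, and $\delta_\gamma(\Phi_b)=b(\gamma,\gamma^+)$ for all $\gamma\ne1$.*

*Proof.* The maps $L\mapsto d_L(p)$ and $L\mapsto L^+$ are smooth, so $\Phi_b$ is locally Hölder. If $d(L,P)>1$, then $\theta_L$ is constant on $P$ and $\Phi_b(L)=0$. Hence $\Phi_b$ is a test function.

Let $L$ be the axis of $\gamma$. Define a function $B$ on the interiors of the tiles by $B=b(g,\gamma^+)$ on $gP$. The cocycle identity gives
$$
B(\gamma z)-B(z)=b(\gamma,\gamma^+).
$$
It also shows that the jump of $B$ across $e=ge_j$, from left to right, is
$$
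J(e)=b(gs_j,\gamma^+)-b(g,\gamma^+)=b(s_j,g^{-1}\gamma^+).
$$
In particular $J(\gamma e)=J(e)$. Since $\theta_{g^{-1}L}(p)=\theta_L(gp)$, we obtain
$$
\begin{aligned}
\delta_\gamma(\Phi_b)
&=\sum_e\bigl(\theta_L(e^+)-\theta_L(e^-)\bigr)J(e)\\
&=\int_0^1\sum_e\bigl(\mathbf 1_{\{d_L(e^+)>r\}}-\mathbf 1_{\{d_L(e^-)>r\}}\bigr)J(e)\,dr,
\end{aligned}\tag{2}
$$
where $e$ runs over the edges modulo $\langle\gamma\rangle$. Only finitely many edges contribute, because the strip $0\le d_L\le1$ is compact modulo $\langle\gamma\rangle$.

Orient the $\gamma$-invariant curve $L_r=\{d_L=r\}$ in the direction of $L$. For almost every $r$, it avoids the vertices and is transverse to the edges. The difference of indicators in (2) then counts the crossings of $e$ by $L_r$, with sign $+$ from left to right and sign $-$ from right to left.

The integrand is therefore the sum of the jumps of $B$ along one period of $L_r$, from a point $z$ inside a tile to $\gamma z$. This sum telescopes to $B(\gamma z)-B(z)=b(\gamma,\gamma^+)$. ∎

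## 3. The cocycle

For a sequence of elements $h\in\Gamma$ and a point $y\in\partial\mathbb H$, write $h\to y$ if $|h|\to\infty$ and $ho$ stays within bounded distance of the ray $[o,y)$. If $h\to y$, then $gh\to gy$ for each $g\in\Gamma$. Also $\gamma^m\to\gamma^+$ as $m\to\infty$.

**Lemma 2.** *For each $i$, the limit*
$$
b_i(g,y)=\lim_{h\to y}\log\frac{\sigma_i(h)}{\sigma_i(g^{-1}h)}
$$
*exists and defines a Hölder cocycle with $b_i(\gamma,\gamma^+)=\log|\lambda_i(\gamma)|$.*

*Proof.* Write $\rho_k=\Lambda^k\rho$ and use Euclidean operator norms, for which the sign ambiguity of the matrices is irrelevant. We have $\sigma_i=\|\rho_i\|/\|\rho_{i-1}\|$ and $\|\rho_0\|=\|\rho_n\|=1$. For existence and Hölder continuity, it therefore suffices to fix $g\in\Gamma$ and $1\le k<n$, and to treat
$$
f(h)=\log\|\rho_k(h)\|-\log\|\rho_k(g^{-1}h)\|.
$$

*The estimate.* Fix $t\in\Gamma$, and put $G=\rho_k(g^{-1})$ and $T=\rho_k(t)$. Then $f(h)-f(ht)=F(\rho_k(h))$, where
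$$
F(A)=\log\frac{\|A\|\,\|GAT\|}{\|GA\|\,\|AT\|}.
$$
The function $F$ is invariant under scaling. It is Lipschitz on $\{\|A\|=1\}$, because $G$ and $T$ are invertible. It vanishes on matrices of rank one, because $\|uv^{\mathsf T}\|=\|u\|\,\|v\|$.

By the singular value decomposition, $\rho_k(h)/\|\rho_k(h)\|$ is within $\sigma_{k+1}(h)/\sigma_k(h)$ of a rank-one matrix of norm 1. So (A) gives $f(h)-f(ht)=O(e^{-a|h|})$. Only finitely many $t$ have $|t|\le R$, so for each $R$ there is a constant $C_R$ with
$$
|f(h)-f(h')|\le C_R\,e^{-a|h|}\qquad\text{whenever }d(ho,h'o)\le R.\tag{3}
$$

*Existence.* Choose $h_m(y)\in\Gamma$ so that the tile $h_m(y)P$ contains the point of $[o,y)$ at distance $m$ from $o$. By (3), consecutive terms of the sequence $f(h_m(y))$ differ by $O(e^{-am})$. The sequence thus has a limit $f(y)$, and
$$
f(y)-f(h_m(y))=O(e^{-am})
$$
uniformly in $y$. By (3) again, every sequence $h\to y$ gives the same limit.

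*Hölder continuity.* Suppose that $y$ and $y'$ subtend an angle $\varepsilon$ at $o$, where $e^{-m-1}<\varepsilon\le e^{-m}$ and $m\ge0$. The points at distance $m$ on the two rays are at most $\varepsilon\sinh m\le1$ apart. Applying (3) to $h_m(y)$ and $h_m(y')$ gives
$$
f(y)-f(y')=O(e^{-am})=O(\varepsilon^a).
$$

*Cocycle identity.* Take logarithms and let $h\to y$ in
$$
\frac{\sigma_i(h)}{\sigma_i((gg')^{-1}h)}=\frac{\sigma_i(h)}{\sigma_i(g^{-1}h)}\cdot\frac{\sigma_i(g^{-1}h)}{\sigma_i(g'^{-1}g^{-1}h)} .
$$

*Periods.* Take $h=\gamma^m$. A convergent sequence has the same limit as its averages, so
$$
b_i(\gamma,\gamma^+)=\lim_m\log\frac{\sigma_i(\gamma^m)}{\sigma_i(\gamma^{m-1})}=\lim_m\frac1m\log\sigma_i(\gamma^m)=\log|\lambda_i(\gamma)|.
$$
The last equality is the spectral radius formula for $\rho_i(\gamma)$ and $\rho_{i-1}(\gamma)$. ∎

## 4. Proof of the Theorem

Set
$$
\ell_i(\alpha)=\alpha(\Phi_{b_i}).
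$$
This is evaluation on a test function, so it is linear and continuous on $\mathcal C^{\mathrm H}(S)$. By Lemmas 1 and 2,
$$
\ell_i(\delta_\gamma)=b_i(\gamma,\gamma^+)=\log|\lambda_i(\gamma)|.
$$
Uniqueness on $\mathcal C(S)$ follows from (B). ∎

## 5. Complement: uniqueness on all Hölder currents

This section is not needed for the Theorem. It shows that the continuous linear extension is unique on all of $\mathcal C^{\mathrm H}(S)$, whereas [D] asserts uniqueness on $\mathcal C(S)$. It is a routine consequence of Livšic's theorem and may be known to experts.

**Livšic's theorem** [KH, §19.2]. *A Hölder function on $T^1S$ with zero integral over every closed orbit of the geodesic flow is the derivative along the flow of a Hölder function.*

**Proposition.** *A continuous linear function on $\mathcal C^{\mathrm H}(S)$ that vanishes on every $\delta_\gamma$ is zero.*

*Proof.* By the definition of the topology, such a function is a finite linear combination of evaluations. It therefore equals $\alpha\mapsto\alpha(\varphi)$ for a single test function $\varphi$.

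Identify $T^1\mathbb H$ smoothly with $\mathcal G\times\mathbb R$, so that the geodesic flow translates the second coordinate $t$. For a compactly supported Hölder function $U$ on $T^1\mathbb H$, put
$$
IU(L)=\int_{\mathbb R}U(L,t)\,dt,\qquad \Sigma U=\sum_{g\in\Gamma}U\circ g .
$$
Note that $I(U\circ g)=(IU)\circ g$. Multiplying $\varphi$ by a bump function of $t$ with integral 1 gives a function $U$ with $IU=\varphi$. By cocompactness there is also a smooth compactly supported $\psi$ with $\Sigma\psi=1$.

The integral of $\Sigma U$ over the closed orbit of $\gamma$ unfolds to $\delta_\gamma(\varphi)=0$. By Livšic's theorem, $\Sigma U=\partial_tu$ for a $\Gamma$-invariant Hölder function $u$. Then
$$
V=U-\partial_t(\psi u)
$$
is Hölder and compactly supported, with $IV=\varphi$ and $\Sigma V=0$.

Write $V$ as the finite sum $\sum_g(\psi\circ g^{-1})V$. For every $\alpha\in\mathcal C^{\mathrm H}(S)$, invariance gives
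$$
\alpha(\varphi)=\sum_g\alpha\bigl(I((\psi\circ g^{-1})V)\bigr)=\sum_g\alpha\bigl(I(\psi\,(V\circ g))\bigr)=\alpha\bigl(I(\psi\,\Sigma V)\bigr)=0.\qquad∎
$$

Consequently, our functions $\ell_i$ coincide with Dreyer's on all Hölder currents, and they do not depend on $P$. Dreyer's identities [D, Theorem 3] also follow:
$$
\sum_{i=1}^n\ell_i(\alpha)=0,\qquad \ell_i(\mathfrak R^*\alpha)=-\ell_{n+1-i}(\alpha),
$$
where $\mathfrak R$ reverses the orientation of geodesics. In each identity, both sides are continuous and linear in $\alpha$. They agree on every $\delta_\gamma$, because $|\det\rho(\gamma)|=1$ and $\mathfrak R^*\delta_\gamma=\delta_{\gamma^{-1}}$.
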